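\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\title[Distinguishing Urysohn spaces: a short proof]{Distinguishing number of countable Urysohn metric spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{fact}[defin]{Fact}
\newtheorem*{thm*}{Theorem}
\newtheorem*{claim*}{Claim}
\newtheorem*{conj*}{Conjecture}

\newcommand{\Reals}{\mathbb R}
\newcommand{\SetS}{\mathcal{S}}
\newcommand{\US}{\boldsymbol{U}_{\negthinspace\mathcal{S}}}
\newcommand{\Aut}{\mathrm{Aut}}


\begin{document}

\begin{abstract}
A colouring of a structure is distinguishing if the identity is the only automorphism preserving it. Bonato, Laflamme, Pawliuk and Sauer proved that a countable homogeneous Urysohn metric space needs either two or infinitely many colours, and determined from its set of distances which alternative holds.

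We give a short proof of their full classification. Its three cases are instances of one condition on the set of distances. Whenever that condition holds, a single explicit construction produces a distinguishing 2-colouring, one of whose colour classes is a union of finite equilateral sets of different sizes.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{distinguishing number} $D(\boldsymbol{A})$ of a structure $\boldsymbol{A}$ is the least number of colours in a colouring of its points which no non-trivial automorphism preserves. The notion goes back to Babai \cite{B77} and to Albertson and Collins \cite{AC96}. Imrich, Klav\v{z}ar and Trofimov \cite{IKT07} proved that two colours suffice for the Rado graph. Laflamme, Nguyen Van Th\'e and Sauer treated many other homogeneous structures, and were led to the following.

\begin{conj*}[\cite{LNS10}]
A countably infinite homogeneous structure with a primitive automorphism group has distinguishing number $2$ or $\omega$.
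\end{conj*}

Our subject is the countable Urysohn space $\US$, the homogeneous metric space which is universal for the finite metric spaces with distances in a countable set $\SetS\subseteq\Reals_{\geq 0}$. The sets $\SetS\neq\{0\}$ for which it exists are the \emph{universal spectra}. Bonato, Laflamme, Pawliuk and Sauer established the dichotomy for all of these spaces, primitive or not, and we give a new proof of their result.

\begin{thm*}[Main Theorem, \cite{BLPS}]
For every countable universal spectrum $\SetS$, the number $D(\US)$ is $2$ or $\omega$. More precisely:
\begin{enumerate}
\item If some positive real number is a limit of $\SetS$, then $D(\US)=2$.
\item If $0$ is the only limit of $\SetS$, then $D(\US)=2$ exactly when $\SetS$ has arbitrarily large elements arbitrarily close together; that is, when for all $R,\varepsilon>0$ there are $a,b\in\SetS$ with $R\leq a<b\leq a+\varepsilon$.
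\item If $\SetS$ has no limit and $p$ is its least positive element, then $D(\US)=2$ exactly when two distinct positive elements of $\SetS$ differ by at most~$p$.
\end{enumerate}
\end{thm*}

The positivity of the two elements in (3) is implicit in \cite{BLPS}; without it the pair $0,p$ would always qualify.

We replace the three cases by one condition. Call $\SetS$ \emph{separating} if there is a positive $s\in\SetS$ such that
\begin{equation}\label{eq:sep}
\text{for each positive $t\in\SetS$ there are $a,b\in\SetS$ with $s\leq a<b\leq a+t$.}\tag{$*$}
\end{equation}
Geometrically, any two points can be told apart by a third point which stays at distance at least $s$ from both. The theorem then reduces to three lemmas, proved in the sections below.

\begin{proof}[Proof of the Main Theorem]
If $\SetS$ is separating, then $D(\US)=2$ by Lemma~\ref{lem:two}. If it is not, then $D(\US)=\omega$ by Lemma~\ref{lem:omega}. Lemma~\ref{lem:cases} turns this criterion into items (1)--(3).
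\end{proof}

The main simplification is in the construction of the 2-colouring. In \cite{BLPS}, one colour class is a rigid subspace, built from rigid graphs. This takes two constructions with forests and a third with graphs called crab nests, supported by amalgamation lemmas and an associative truncated addition on $\SetS$. But the finite pieces of the colour class need not be rigid. We attach an equilateral set to each point of $\US$ by an explicit formula. Its size forces it to be preserved as a set, together with at most one extra point, and this is already enough to distinguish its point from all earlier ones.

Several ingredients come from earlier work. Marking points by finite sets of increasing size occurs in the proof of the fixing type theorem of \cite{LNS10}, and separating pairs of points by distances to coloured points occurs in the work of Smith, Tucker and Watkins \cite{STW12}. The $s$-distance graph, and the device of raising distances by taking a maximum with a constant, are used in \cite{BLPS}. New points are described by their distance functions, following Kat\v{e}tov \cite{K88}. Finally, our argument for $D(\US)=\omega$ is a shortened form of the one in \cite{BLPS}, to which the transposition and the involution below are due. By working in an ordinary metric ball we avoid the analysis of jump numbers and initial numbers on which it rests there. No result of \cite{BLPS} is assumed.

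\section{Notions and Preliminaries}

Write $\SetS_{>0}$ for the set of positive elements of $\SetS$, and $\SetS_{\geq s}$ for $\SetS\cap[s,\infty)$. A \emph{limit} of $\SetS$ is an accumulation point of $\SetS$ in $\Reals$, which may or may not belong to $\SetS$. An \emph{automorphism} of a metric space is an isometry of the space onto itself, and the space is \emph{homogeneous} if every isometry between finite subspaces extends to an automorphism. A set is \emph{equilateral of side $s$} if any two of its points are at distance $s$.

In \cite{BLPS} a \emph{universal spectrum} is defined as a countable set $\SetS$ with $\{0\}\subsetneq\SetS\subseteq\Reals_{\geq0}$ which satisfies the \emph{4-values condition}: two metric triangles with distances in $\SetS$ and a common side can always be completed to a metric space with distances in $\SetS$. For us this condition serves only to guarantee that the space in the Main Theorem exists.

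\begin{thm}[\cite{DLPS}]
For each universal spectrum $\SetS$ there is a countable homogeneous metric space $\US$ whose finite subspaces are, up to isometry, exactly the finite metric spaces with distances in $\SetS$.
\end{thm}

From now on $\SetS$ is a universal spectrum and $d$ is the metric of $\US$. The space $\US$ contains equilateral sets of every finite size and every side in $\SetS_{>0}$, so it is infinite. By homogeneity it has a non-trivial automorphism, and hence $2\leq D(\US)\leq\omega$. We use the standard extension property.

\begin{fact}\label{fact:ext}
Let $F$ be a finite subspace of $\US$, and let $N$ be a finite metric space extending $F$ with distances in $\SetS$. Then $N$ has an isometric embedding into $\US$ fixing $F$ pointwise.
\end{fact}

Indeed, embed $N$ in any way, and use an automorphism to move the image of $F$ back to $F$. Next we identify the separating spectra.

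\begin{lem}\label{lem:cases}
In case $(1)$ of the Main Theorem, $\SetS$ is separating. In cases $(2)$ and $(3)$, it is separating if and only if it satisfies the condition stated there.
\end{lem}

\begin{proof}
(1) Let $\ell>0$ be a limit, so that $\SetS$ contains arbitrarily close pairs $a<b$ near $\ell$. If some $s\in\SetS_{>0}$ is smaller than $\ell$, these pairs give \eqref{eq:sep}. Otherwise every $t\in\SetS_{>0}$ is at least $\ell$, and a single pair with $0<a<b\leq a+\ell$ gives \eqref{eq:sep} with $s=a$.

(2) Here $t$ can be arbitrarily small, so \eqref{eq:sep} says that $\SetS_{\geq s}$ contains arbitrarily close pairs of distinct elements. As $\SetS\cap[s,R]$ is finite for every $R$, this holds if and only if there are arbitrarily close pairs beyond every $R$.

(3) Condition \eqref{eq:sep} is weakest for $s=p$, and its instance $t=p$ implies all the others.
\end{proof}

\section{Spectra without positive limits}

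The following version of the involution of \cite{BLPS} will supply colour preserving automorphisms. Density has its usual metric meaning.

\begin{lem}\label{lem:inv}
Suppose that $\SetS$ has no positive limit. Fix a colouring of $\US$, a number $r\in\SetS_{>0}$ and a set $B\subseteq\US$ such that:
\begin{enumerate}
\item every point at distance $r$ from a point of $B$ belongs to $B$, and
\item every colour which occurs in $B$ occurs on a dense subset of $B$.
\end{enumerate}
Then there is a colour preserving isometry $g$ of $B$ onto itself with $d(y,g(y))=r$ for all $y\in B$.
\end{lem}

\begin{proof}
Let $g$ be a colour preserving isometric involution of a finite set $F\subseteq B$, moving every point by $r$, and let $u\in B\setminus F$. We extend $g$ to a map of the same kind defined at $u$. This suffices: start with the empty map, run through an enumeration of $B$, and take the union.

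Adjoin to $F\cup\{u\}$ a new point $v$ with
\[
d(v,u)=r,\qquad d(v,y)=d(u,g(y))\quad(y\in F).
\]
These distances lie in $\SetS_{>0}$. They define a metric, since for $y,y'\in F$ the triangle $\{v,y,y'\}$ has the side lengths of $\{u,g(y),g(y')\}$, and the triangle $\{v,u,y\}$ has those of $\{u,y,g(y)\}$. By Fact~\ref{fact:ext} we may take $v\in\US$, and then $v\in B$ by (1).

The finitely many displayed distances are isolated points of $\SetS$, so they do not change when $v$ is replaced by a sufficiently close point of $\US$. By (2) we may therefore assume that $v\in B$ has the colour of $u$. Now extend $g$ by exchanging $u$ and $v$. The result is an isometry, because $d(v,y)=d(u,g(y))$ and $d(u,y)=d(v,g(y))$ for all $y\in F$.
\end{proof}

\section{Distinguishing Number of the Urysohn Spaces}

\subsection{The Construction}

We first show how to attach an equilateral set to one point while keeping it further away from finitely many others.

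\begin{lem}\label{lem:attach}
Let $F\subseteq\US$ be finite and $x\in F$. Let $s\leq a<b$ be elements of $\SetS_{>0}$ with $b-a\leq d(x,w)$ for all $w\in F\setminus\{x\}$. Then $\US\setminus F$ contains an equilateral set $Z$ of side $s$, of any prescribed finite size, such that
\[
d(z,x)=a\quad\text{and}\quad d(z,w)>a\qquad\text{for all $z\in Z$ and $w\in F\setminus\{x\}$.}
\]
\end{lem}

\begin{proof}
Define $f\colon F\to\SetS_{>0}$ by
\[
f(x)=a,\qquad f(w)=\max\{b,d(x,w)\}\quad(w\neq x).
\]
Adjoin to $F$ an equilateral set $Z$ of side $s$ and of the prescribed size, with $d(z,w)=f(w)$ for $z\in Z$ and $w\in F$. By Fact~\ref{fact:ext} we need only check the triangles which meet both $Z$ and $F$.

A triangle with two points in $Z$ has sides $s,f(w),f(w)$, and is metric because $s\leq f(w)$. For a triangle with two points $w,w'\in F$ we need
\[
|f(w)-f(w')|\leq d(w,w')\leq f(w)+f(w').
\]
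The right inequality holds because $f\geq d(x,\cdot)$ on $F$. For the left one, if $w,w'\neq x$ then $|f(w)-f(w')|\leq|d(x,w)-d(x,w')|\leq d(w,w')$. If instead $w'=x$, then $0<f(w)-a=\max\{b-a,\,d(x,w)-a\}\leq d(x,w)$.
\end{proof}

\begin{lem}\label{lem:two}
If $\SetS$ is separating, then $D(\US)=2$.
\end{lem}

\begin{proof}
Fix $s$ as in \eqref{eq:sep}, and list $\US$ without repetition as $x_0,x_1,\dots$. We choose disjoint finite sets $Z_0,Z_1,\dots$ recursively. At step $n$, let
\[
F_n=\{x_0,\dots,x_n\}\cup Z_0\cup\dots\cup Z_{n-1}.
\]
Take $t\in\SetS_{>0}$ no larger than any positive distance in $F_n$, and use \eqref{eq:sep} to find $a_n,b_n\in\SetS$ with $s\leq a_n<b_n\leq a_n+t$. Lemma~\ref{lem:attach} gives an equilateral set $Z_n\subseteq\US\setminus F_n$ of side $s$ and size $2n+2$ such that
\begin{equation}\label{eq:key}
d(z,w)>d(z,x_n)=a_n\geq s\qquad\text{for all $z\in Z_n$ and $w\in F_n\setminus\{x_n\}$.}
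\end{equation}
Our two colour classes are $M=\bigcup_n Z_n$ and its complement.

By a \emph{clique} we mean a finite non-empty subset of $M$ which is equilateral of side $s$. Put $K_n=Z_n\cup\{x_n\}$ if this set is a clique, and $K_n=Z_n$ otherwise.

\begin{claim*}
The maximal cliques are exactly the sets $K_n$.
\end{claim*}

To see this, let $K$ be a clique and let $n$ be largest such that $K$ meets $Z_n$. Then $K\setminus Z_n\subseteq F_n$. By \eqref{eq:key}, the only possible element of $K\setminus Z_n$ is $x_n$, and if it is present then $x_n\in M$ and $a_n=s$, so that $x_n\in K_n$. Thus $K\subseteq K_n$. Moreover $K_n\not\subseteq K_m$ for $m\neq n$, since $K_n$ has at least two points outside $Z_m$, whereas $K_m$ has at most one. The claim follows.

Now let $g$ be an automorphism of $\US$ with $g[M]=M$. It permutes the maximal cliques. Their sizes $|K_n|\in\{2n+2,2n+3\}$ are all different, so $g[K_n]=K_n$ for every $n$. Suppose that $g$ is not the identity, and let $x_k$ be the first point it moves. Then $g(x_k)=x_n$ for some $n>k$. Take any $z\in Z_n$. Since $g(z)\in K_n\subseteq Z_n\cup\{x_n\}$, we obtain from \eqref{eq:key} the contradiction
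\[
a_n<d(z,x_k)=d(g(z),x_n)\leq a_n.\qedhere
\]
\end{proof}

\subsection{The Remaining Spectra}

\begin{lem}\label{lem:omega}
If $\SetS$ is not separating, then $D(\US)=\omega$.
\end{lem}

\begin{proof}
By assumption, for each $s\in\SetS_{>0}$ there is $t_s\in\SetS_{>0}$ such that distinct elements of $\SetS_{\geq s}$ differ by more than $t_s$. By Lemma~\ref{lem:cases}, $\SetS$ has no positive limit. Fix a colouring of $\US$ with finitely many colours. It suffices to find a non-empty set $B\subseteq\US$, a number $s\in\SetS_{>0}$ and a colour preserving isometry $g$ of $B$ onto itself such that
\begin{equation}\label{eq:local}
d(y,z)\geq s\quad\text{and}\quad 0<d(y,g(y))\leq t_s\qquad\text{for all $y\in B$ and $z\notin B$.}
\end{equation}
For then $d(y,z)$ and $d(g(y),z)$ are elements of $\SetS_{\geq s}$ differing by at most $t_s$, and so are equal. Hence $g$, extended by the identity outside $B$, is a non-trivial colour preserving automorphism of $\US$.

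Suppose first that $0$ is not a limit of $\SetS$, and let $s=\min\SetS_{>0}$. A large enough equilateral set of side $s$ contains two points of the same colour. Let $B$ consist of these two points and let $g$ exchange them. Then \eqref{eq:local} holds by the minimality of $s$.

Suppose now that $0$ is a limit of $\SetS$. Among all closed balls of positive radius choose one, $B=\{y: d(o,y)\leq\rho\}$, in which the fewest colours occur. Since $0$ is a limit of $\SetS$ and $\rho$ is not, there is $s\in\SetS_{>0}$ with $\SetS\cap(\rho,\rho+s)=\emptyset$. For $y\in B$ and $z\notin B$ we then have
\[
d(y,z)\geq d(o,z)-d(o,y)\geq s.
\]
So every closed ball with centre in $B$ and positive radius less than $s$ lies inside $B$, and by the choice of $B$ it contains all the colours of $B$. Each of these colours is therefore dense in $B$. Take $r\in\SetS_{>0}$ with $r<\min\{s,t_s\}$. Both hypotheses of Lemma~\ref{lem:inv} hold, and the isometry it provides satisfies \eqref{eq:local}.
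\end{proof}

\section{Conclusion}

The classification of \cite{BLPS} amounts to one statement: $D(\US)=2$ if $\SetS$ is separating, and $D(\US)=\omega$ otherwise. Apart from the extension property, the proof uses nothing about $\US$ beyond countability and the triangle inequality.

The criterion also shows which alternative of the conjecture of \cite{LNS10} occurs for these spaces. Suppose that $\SetS$ is not separating and has two positive elements $s<s'$, and let $t_s$ be as in the proof of Lemma~\ref{lem:omega}. Since $\SetS\cap(s,s+t_s]=\emptyset$, a step of length $t_s$ cannot leave a closed ball of radius $s$. Thus, in the graph joining points at distance $t_s$, points at distance $s'$ lie in different components, and the components form a non-trivial partition invariant under $\Aut(\US)$. Consequently, if $\Aut(\US)$ is primitive then $D(\US)=2$, unless $\US$ is an infinite equilateral set, whose automorphism group is the full symmetric group.

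\begin{thebibliography}{9}

\bibitem{AC96}
M. O. Albertson and K. L. Collins, \emph{Symmetry breaking in graphs}, Electron. J. Combin. \textbf{3} (1996), R18.

\bibitem{B77}
L. Babai, \emph{Asymmetric trees with two prescribed degrees}, Acta Math. Acad. Sci. Hungar. \textbf{29} (1977), 193--200.

\bibitem{BLPS}
A. Bonato, C. Laflamme, M. Pawliuk and N. Sauer, \emph{Distinguishing number of universal homogeneous Urysohn metric spaces}, Electron. J. Combin. \textbf{29}(3) (2022), P3.58; arXiv:1811.06023.

\bibitem{DLPS}
C. Delhomm\'e, C. Laflamme, M. Pouzet and N. Sauer, \emph{Divisibility of countable metric spaces}, European J. Combin. \textbf{28} (2007), 1746--1769; arXiv:math/0510254.

\bibitem{IKT07}
W. Imrich, S. Klav\v{z}ar and V. Trofimov, \emph{Distinguishing infinite graphs}, Electron. J. Combin. \textbf{14} (2007), R36.

\bibitem{K88}
M. Kat\v{e}tov, \emph{On universal metric spaces}, in: General Topology and its Relations to Modern Analysis and Algebra VI (Prague, 1986), Heldermann, Berlin, 1988, 323--330.

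\bibitem{LNS10}
C. Laflamme, L. Nguyen Van Th\'e and N. Sauer, \emph{Distinguishing number of countable homogeneous relational structures}, Electron. J. Combin. \textbf{17} (2010), R20; arXiv:0804.4019.

\bibitem{STW12}
S. M. Smith, T. W. Tucker and M. E. Watkins, \emph{Distinguishability of infinite groups and graphs}, Electron. J. Combin. \textbf{19}(2) (2012), P27; arXiv:1106.4778.

\end{thebibliography}

\end{document}
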